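\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\CD{{\mathcal D}}
\def\CE{{\mathcal E}}
\def\CL{{\mathcal L}}
\def\CN{{\mathcal C}}
\newcommand{\wt}{\widetilde}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Differential operators and time-band limiting]
{Second order differential operators and time-band limiting in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask when the operator that limits a function to a region
$\Omega\subset\RR^d$ and its Fourier transform to a region $\Sigma$ commutes
with an elliptic differential operator of second order. For centrally
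symmetric $\Omega$ and $\Sigma$ we find, in every dimension, all regions that
occur. Up to linear maps, they are the convex bodies swept out by a cube in the
normal spaces of an isoparametric submanifold. With no symmetry assumed, we
find all pairs $(\Omega,\Sigma)$ in $\RR^3$, and all pairs in $\RR^d$ in which
one region is a polytope.
\end{abstract}

\maketitle

\section{Introduction}

For $c>0$, consider the following two operators on the interval $(-1,1)$:
\begin{equation}\label{eq:1.1}
 Tf(x)=\int_{-1}^1\frac{\sin c(x-y)}{x-y}f(y)\,dy,\qquad
 \CD u=-\big((1-x^2)u'\big)'+c^2x^2u .
\end{equation}
Slepian and Pollak \cite{SP} found that they commute. The eigenfunctions of $T$
are therefore the prolate spheroidal wave functions, and they can be computed
from a differential equation. Slepian \cite{S83} later called this a lucky
accident.

In this paper we study where the accident occurs in several variables. For
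bounded regions $\Omega,\Sigma\subset\RR^d$, let
\begin{equation}\label{eq:1.2}
 K(x)=\int_\Sigma e^{i\la x,\xi\ra}d\xi,\qquad
 Tf(x)=\int_\Omega K(x-y)f(y)\,dy .
\end{equation}
The problem is to find the regions for which $T$ commutes with an operator
\begin{equation}\label{eq:1.3}
 \CD u=-\sum_{i,j}A_{i,j}(x)\partial_i\partial_ju+\sum_jb_j(x)\partial_ju+b_0(x)u
\end{equation}
that is elliptic inside $\Omega$.

Slepian \cite{S64} studied \eqref{eq:1.2}, chiefly for $\Omega=-\Omega$ and
$\Sigma=c\,\Omega$, and found a commuting operator for balls. Faou and Le
H\'enaff \cite{FL} found one for any two ellipsoids. These and their Cartesian
products are the only bounded examples that we know of in the literature. It is
generally believed that there is no such operator apart from exceptional cases;
see \cite{BD,GLP} and the discussions in \cite{FL,SW}. The converse theorems in
one variable, for which we refer to \cite{GH}, fix an interval and classify
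the kernels.

We solve the problem for centrally symmetric regions in all dimensions, and the
exceptional cases turn out to be numerous. Up to linear maps they are the convex
bodies that we call isoparametric cubes (Theorem \ref{thm:sym}). Each comes with
a quartic form $q$, and for $\Sigma=c\,\Omega$ a commuting operator is
\begin{equation}\label{eq:1.4}
 \CD u=-\dv\big[\big(I-\tfrac1{12}\nabla^2q(x)\big)\nabla u\big]+c^2|x|^2u .
\end{equation}
The form $q=x^4$ gives \eqref{eq:1.1}, and $q=\tr\,(xx^*)^2$ gives the unit ball
of the operator norm on matrices. Other cubes come from the inhomogeneous
isoparametric hypersurfaces of Ferus, Karcher and M\"unzner \cite{FKM}. Without
any symmetry, we determine all pairs in which one region is a polytope (Theorem
\ref{thm:poly}) and all pairs in $\RR^3$ (Theorem \ref{thm:three}).

The method is taken from Xu's study \cite{Xu} of difference equations with
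orthogonal polynomial solutions, which was continued in \cite{IX}. There,
admissibility makes the coefficients quadratic, self-adjointness gives boundary
conditions and a first order system for the weight, and the compatibility of
that system singles out the solutions. Our operator has to be self-adjoint
twice, on $\Omega$ and, after a Fourier transform, on $\Sigma$. This gives two
first order systems. Their compatibility has a geometric meaning: a line
parallel to a normal of one region meets the algebraic boundary of the other at
most twice. The classification is derived from this fact.

Two other ingredients are borrowed. Self-adjointness on both sides is a known
sufficient condition for commutation \cite{CY,FL}. The first order system for
the boundary of a single region is the boundary equation of Bakry, Orevkov and
Zani \cite{BOZ}.

In Section 2 we show that the coefficients of $\CD$ are quadratic polynomials.
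Section 3 contains the two first order systems and their compatibility
condition. The regions are identified in Section 4, which ends with an account
of the cases that are not covered.

\section{Preliminaries and admissible symbols}

\subsection{Prolate pairs}

A \emph{region} is a nonempty bounded open subset of $\RR^d$ with Lipschitz
boundary. It need not be connected. We write $\chi_\Omega$ for its indicator
function and $\nu$ for its outer unit normal. The polynomials of degree at most
$n$ form the space $\Pi_n$.

\begin{definition}
A pair of regions $(\Omega,\Sigma)$ is called prolate if there is an operator
\eqref{eq:1.3} such that
\begin{equation}\label{eq:2.1}
 \CD Tf=T\CD f\quad\hbox{on $\Omega$},\qquad f\in C^\infty(\RR^d),
\end{equation}
where the coefficients are continuous and integrable on $\Omega$, the $b_j$ may
be complex, and $A=(A_{i,j})$ is real, symmetric and positive definite at each
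point of $\Omega$.
\end{definition}

The property is unchanged if $(\Omega,\Sigma)$ is replaced by
$(g\Omega+a,\,g^{-T}\Sigma+b)$ with $g\in GL_d(\RR)$. We call such pairs
\emph{equivalent}. For a compactly supported distribution $u$, both $K*u$ and
$\widehat u$ are entire, so that
\begin{equation}\label{eq:2.2}
 K*u=0\ \hbox{on a nonempty open set}\quad\Longrightarrow\quad u=0 .
\end{equation}

A differential operator $\CE$ with polynomial coefficients \emph{commutes with}
$\chi_\Omega$ if $\CE(\chi_\Omega f)=\chi_\Omega\CE f$ for all smooth $f$.
Equivalently, $\int_\Omega(\CE f)g=\int_\Omega f\,\CE^tg$ for all smooth $f,g$,
where $\CE^t$ is the formal transpose. These operators form an algebra that
contains the polynomials and is closed under transposition and complex
conjugation. We write $\widehat\CE$ for the conjugate of $\CE$ by the Fourier
transform.

\begin{proposition}\label{prop:poly}
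The relation \eqref{eq:2.1} holds if and only if $\CD$ has polynomial
coefficients, $\CD$ commutes with $\chi_\Omega$, and $\widehat\CD$ commutes with
$\chi_\Sigma$.
\end{proposition}

\begin{proof}
The conditions are sufficient because $Tf=K*(\chi_\Omega f)$. Assume
\eqref{eq:2.1}, write $\CD=\sum_{|\alpha|\le2}p_\alpha\partial^\alpha$, and fix
$x_0\in\Omega$. By \eqref{eq:2.2}, the functionals
$f\mapsto\partial^\alpha Tf(x_0)$ are linearly independent on
$C_c^\infty(\Omega)$. Choose test functions $f_\beta$, $|\beta|\le2$, with
$\det(\partial^\alpha Tf_\beta(x_0))\ne0$. Solving \eqref{eq:2.1} by Cramer's
rule shows that each $p_\alpha$ is the restriction of a meromorphic function on
$\CC^d$ that is analytic near $x_0$. It is enough to prove that it is a
polynomial there.

For test functions supported near $x_0$, integration by parts in
\eqref{eq:2.1} gives
\begin{equation}\label{eq:2.3}
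 \CD_xK(x-y)=\CD_y^tK(x-y).
\end{equation}
With $x=y+z$, this has the form
$\sum_\alpha[p_\alpha(y+z)-q_\alpha(y)]\,\partial^\alpha K(z)=0$, where the
$q_\alpha$ are analytic. Taking all derivatives in $z$ at $z=0$, we obtain an
infinite system $\mathsf P(\partial)(p,q)=0$ with constant coefficients. If the
matrix $\mathsf P(\omega)$, $\omega\in\CC^d$, has a nonzero null vector
$(p^0,q^0)$, then
$$
 e^{\la\omega,z\ra}\varphi(z)=\psi(z),\qquad
 \varphi=\sum p^0_\alpha\partial^\alpha K,\quad
 \psi=\sum q^0_\alpha\partial^\alpha K .
$$
Here $\varphi$ and $\psi$ are nonzero, of exponential type, and bounded on
$\RR^d$. If $\operatorname{Re}\omega\ne0$, then $\varphi$ decays exponentially
on every half line in the direction $\operatorname{Re}\omega$. This is
impossible, since $\int|\log|f||\,dt/(1+t^2)$ is finite for a nonzero function
$f$ of exponential type that is bounded on $\RR$. Hence $\omega$ is imaginary,
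and $\widehat\psi$ is a translate of $\widehat\varphi$. Both have support
$\overline\Sigma$, so $\omega=0$.

Thus the maximal minors of $\mathsf P$ have no common zero outside the origin.
By the Nullstellensatz, the ideal they generate contains all monomials of some
degree. Each minor, as a differential operator, annihilates every $p_\alpha$.
Consequently the $p_\alpha$ are polynomials.

Now \eqref{eq:2.3} holds for all $x$ and $y$, so $\CD$ commutes with convolution
by $K$. This means that $\widehat\CD$ commutes with $\chi_\Sigma$. Finally,
\eqref{eq:2.1} becomes $K*[\CD(\chi_\Omega f)-\chi_\Omega\CD f]=0$ on $\Omega$,
and \eqref{eq:2.2} applies.
\end{proof}

\subsection{Admissible symbols}

\begin{proposition}\label{prop:deg}
If \eqref{eq:2.1} holds, then the coefficients of $\CD$ belong to $\Pi_2$.
\end{proposition}

\begin{proof}
The operator $\widehat\CD$ has coefficients in $\Pi_2$, and we have to show that
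its order is at most $2$. Suppose otherwise. Taking commutators with coordinate
functions, and then a real or imaginary part, we get a real operator $\CE_0$ of
order exactly $3$, with coefficients in $\Pi_2$, that commutes with
$\chi_\Sigma$. Then $\CE=\CE_0-\CE_0^t$ has order $3$ and is skew-symmetric in
$L^2(\Sigma)$. Its second order coefficients are sums of derivatives of its
third order coefficients, so they lie in $\Pi_1$. Hence $\CE=\CE'+\CE''$, where
$\CE'\Pi_n\subset\Pi_{n-1}$ and $\CE''$ has order at most $1$.

Let $\pi_n$ be the orthogonal projection onto $\Pi_n\ominus\Pi_{n-1}$ in
$L^2(\Sigma)$. Then $\pi_m\CE\pi_n$ equals $\pi_m\CE''\pi_n$ for $m\ge n$, and it
vanishes for $m>n+2$. On a Lipschitz region, Markov's inequality
$\|\nabla p\|_2\le Cn^2\|p\|_2$ holds for $p\in\Pi_n$ \cite{Go}. So these blocks
have norm $O(n^2)$. Skew-symmetry accounts for the blocks with $m<n$, and
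therefore
$$
 \|\CE p\|_2\le C'n^2\|p\|_2,\qquad p\in\Pi_n .
$$
Choose $u$ such that $|\la u,\xi\ra|\le1/10$ on $\Sigma$ and the principal symbol
of $\CE$ at the covector $u$ is not identically zero. Let $p_n$ be the Taylor
polynomial of degree $n$ of $e^{in\la u,\xi\ra}$. The difference between these
two functions tends to zero in $C^3(\overline\Sigma)$. Hence $\|p_n\|_2$ is
bounded while $\|\CE p_n\|_2$ grows like $n^3$, a contradiction.
\end{proof}

\begin{definition}
A real polynomial of the form
\begin{align*}
 H(x,\xi)&=\la A(x)\xi,\xi\ra+\la B(x),\xi\ra+C(x)\\
  &=\la\wt A(\xi)x,x\ra+\la\wt B(\xi),x\ra+\wt C(\xi),
\end{align*}
with $A$ and $\wt A$ symmetric, is called an admissible symbol for
$(\Omega,\Sigma)$ if $A>0$ on $\Omega$ and, almost everywhere,
\begin{equation}\label{eq:2.4}
 A\nu=0,\ \ \la B,\nu\ra=0\ \ \hbox{on }\partial\Omega,\qquad
 \wt A\nu=0,\ \ \la\wt B,\nu\ra=0\ \ \hbox{on }\partial\Sigma .
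\end{equation}
\end{definition}

The conditions \eqref{eq:2.4} say that $H(x,\xi+t\nu(x))$ for
$x\in\partial\Omega$, and $H(x+t\nu(\xi),\xi)$ for $\xi\in\partial\Sigma$, do not
depend on $t$.

\begin{theorem}\label{thm:adm}
A pair is prolate if and only if it has an admissible symbol. In that case $T$
commutes with
\begin{equation}\label{eq:2.5}
 \CD u=-\dv(A\nabla u)-i\big(\la B,\nabla u\ra+\tfrac12(\dv B)u\big)+Cu .
\end{equation}
If \eqref{eq:2.1} holds for an operator with real coefficients, we can take $B=0$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:poly}, we may replace $\CD$ by $(\CD+\CD^*)/2$. Its Weyl
symbol $H$ is then real, and it has degree at most $2$ in each of $x$ and $\xi$
by Proposition \ref{prop:deg}. Up to an additive constant, the operator with
such a Weyl symbol is \eqref{eq:2.5}, and $\widehat\CD$ has the same form with
$\wt A,-\wt B,\wt C$. For $\chi=\chi_\Omega$ we have
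$$
 \CD(\chi f)-\chi\CD f=-2\la A\nabla\chi,\nabla f\ra
   -f\big[\dv(A\nabla\chi)+i\la B,\nabla\chi\ra\big].
$$
Since $\nabla\chi=-\nu\,d\sigma$, this vanishes for all $f$ exactly when the first
half of \eqref{eq:2.4} holds. The same applies to $\widehat\CD$.
\end{proof}

In particular, a Cartesian product of prolate pairs is prolate, since the
symbols can be added.

\section{Self-adjointness and the boundary polynomials}

Throughout this section $H$ is an admissible symbol for $(\Omega,\Sigma)$.

\subsection{The first order system}

By \eqref{eq:2.4}, the nonzero polynomial $\det A$ vanishes on $\partial\Omega$.
Let $F$ be a nonzero real polynomial of least degree that vanishes on
$\partial\Omega$. We call it the \emph{boundary polynomial}. It is a product of
distinct irreducible factors $F_i$. Let
$$
 \Gamma_i=\{x\in\partial\Omega:F_i(x)=0,\ \nabla F(x)\ne0\}.
$$
The singular points of $\{F=0\}$ form a set of dimension at most $d-2$. So the
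$\Gamma_i$ cover almost all of $\partial\Omega$, and by minimality none of them is
empty. Near a point of $\Gamma_i$, the boundary coincides with $\{F_i=0\}$. Hence
$\Gamma_i$ is Zariski dense in the complex hypersurface $Z_i=\{F_i=0\}$, which is
irreducible, and $F_i$ divides every polynomial that vanishes on $\Gamma_i$. In
particular, $F$ is unique up to a constant factor.

If an affine vector field $Y$ is tangent to $\partial\Omega$, then
\begin{equation}\label{eq:3.1}
 \la Y,\nabla F_i\ra\equiv0\quad\hbox{for all $i$}.
\end{equation}
Indeed, the left side is divisible by $F_i$, so it equals $aF_i$ with $a$
constant. The flow of $Y$ preserves the bounded set $\Omega$ and multiplies $F_i$
by $e^{at}$, so $a=0$.

We use the Poisson bracket
$\{f,g\}=\la\nabla_\xi f,\nabla_xg\ra-\la\nabla_xf,\nabla_\xi g\ra$. By
\eqref{eq:2.4},
\begin{equation}\label{eq:3.2}
 \{H,F_i\}=-\ell_iF_i ,
\end{equation}
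where $\ell_i$ has degree at most $1$ in each of $x$ and $\xi$. Put
$\ell=\sum\ell_i$. The vector fields $X_i=\nabla_\xi\ell_i$ and $X=\sum X_i$ are
affine in $x$, and
\begin{equation}\label{eq:3.3}
 2A\nabla F_i=-F_iX_i,\qquad 2A\nabla F=-FX .
\end{equation}
This is a Pearson system for $F$. It takes the place of the system for the
weight function in \cite{Xu}. Let $J$ be the linear part of $X$.

\begin{proposition}\label{prop:center}
The eigenvalues of $J$ are positive, and $\Omega$ is the only bounded component
of $\{F\ne0\}$. The polynomial $F$ has exactly one critical point $x_0$ in
$\{F\ne0\}$, which is a nondegenerate local maximum of $|F|$.
\end{proposition}

\begin{proof}
In $\Omega$ we have $\nabla F=-\frac12FA^{-1}X$, so a zero of $F$ in $\Omega$
would spread to an open set. Thus $\Omega$ is a union of components of
$\{F\ne0\}$. Let $x_0$ maximize $|F|$ on $\Omega$; then $X(x_0)=0$. If $Jw=0$ with
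$w\ne0$, then $\nabla F(x_0+tw)=0$ for small $t$. So $F$ is a nonzero constant on
a line that meets $\partial\Omega$, which is absurd. Hence $J$ is invertible, and
by \eqref{eq:3.3} $x_0$ is the only critical point in $\{F\ne0\}$. Every bounded
component contains a critical point, so there is only one. The remaining claims
follow from $2A(x_0)\nabla^2F(x_0)=-F(x_0)J$.
\end{proof}

From now on we normalize $F_i(x_0)=1$, so that $F_i>0$ and $F\le1$ on $\Omega$.

\subsection{Orthogonal polynomials and the second region}

No ellipticity has been assumed for $\wt A$. We obtain a substitute for it by
comparing orthogonal polynomials on the two regions.

\begin{proposition}
There is a nonzero polynomial that vanishes on $\partial\Sigma$.
\end{proposition}

\begin{proof}
The operators $\CL=-\dv A\nabla$ and $\wt\CL=-\dv\wt A\nabla$ preserve $\Pi_n$,
and they are symmetric in $L^2(\Omega)$ and $L^2(\Sigma)$, respectively. So each
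has a complete system of orthogonal polynomials as eigenfunctions. Let
$\sum h_{ijkl}\xi_i\xi_jx_kx_l$ be the quartic part of $H$, with $h$ symmetric in
$i,j$ and in $k,l$. On $\Pi_n/\Pi_{n-1}$ the two operators act as
$$
 -\sum h_{ijkl}\,\partial_ix_kx_l\partial_j\quad\hbox{and}\quad
 -\sum h_{ijkl}\,\partial_k\xi_i\xi_j\partial_l
 =-\sum h_{ijkl}\,\xi_j\partial_k\partial_l\xi_i .
$$
These are transposes of each other under the pairing $p(\partial)g(0)$. Hence
$\CL$ and $\wt\CL$ have the same eigenvalues $\lambda_k\ge0$, counted with
multiplicity.

We claim that $\lambda_k\to\infty$. Let $\phi_t$ be the flow of $-X$. In $\Omega$,
$$
 \frac{d}{dt}\log F(\phi_tx)=\tfrac12\la A^{-1}X,X\ra(\phi_tx)\ge0 .
$$
Since $\phi_ty\to x_0$ as $t\to\infty$, the analytic function
$t\mapsto F(\phi_ty)$ is not identically zero for any $y$. It follows that
$\phi_t(\overline\Omega)\subset\Omega$ for $t>0$. For a smooth real $f$ and
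$x\in\Omega$, the Cauchy--Schwarz inequality gives
$$
 |f(\phi_tx)-f(x)|^2\le2|\log F(x)|\int_0^t\la A\nabla f,\nabla f\ra(\phi_sx)\,ds .
$$
Integrating and substituting $y=\phi_sx$, we obtain
$$
 \|f\circ\phi_t-f\|_2^2\le2e^{t\tr J}\,\varepsilon(t)\int_\Omega\la A\nabla f,\nabla f\ra,
 \quad
 \varepsilon(t)=\sup_{y\in\overline\Omega}\int_0^t\big|\log|F(\phi_{-s}y)|\big|\,ds .
$$
By the Weierstrass preparation theorem, $F(\phi_{-s}y)$ is locally a unit times a
monic polynomial in $s$. Hence $\varepsilon(t)\to0$ as $t\to0$. Consider the set
of $f$ with $\|f\|_2^2+\int_\Omega\la A\nabla f,\nabla f\ra\le1$. For fixed $t>0$,
its image under $f\mapsto f\circ\phi_t$ is precompact in $L^2(\Omega)$ by
Rellich's theorem. So the set itself is precompact, which proves the claim.

It follows that a sequence in $C_c^\infty(\Sigma)$ on which $\|f\|_2$ and
$\int\la\wt A\nabla f,\nabla\bar f\ra$ are bounded is precompact in $L^2$. Suppose
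that a smooth real function $\varphi$ satisfies $\wt A\nabla\varphi=0$ and
$\nabla\varphi\ne0$ on an open subset of $\Sigma$. If $\psi\ne0$ is a test function
there, then $\psi e^{in\varphi}$ is such a sequence. It has constant norm and tends
weakly to zero. So no such $\varphi$ exists.

The vector fields $\wt A(\xi)u$, $u\in\RR^d$, commute with $\chi_\Sigma$. So do
their iterated brackets, which are therefore tangent to $\partial\Sigma$. If all
these fields had rank less than $d$ everywhere, the Frobenius theorem at a point
of maximal rank would produce a function $\varphi$ as above. Hence some $d$ of
them have a determinant that is a nonzero polynomial. It vanishes on
$\partial\Sigma$.
\end{proof}

Thus $\Sigma$ has a boundary polynomial $G=\prod G_j$, with boundary pieces
$\wt\Gamma_j$. The analogue of \eqref{eq:3.1} holds, and
\begin{equation}\label{eq:3.4}
 \{H,G_j\}=m_jG_j ,
\end{equation}
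where $m_j$ has degree at most $1$ in each of $x$ and $\xi$. Put $m=\sum m_j$.

\subsection{Condition for compatibility}

Let $k_{i,j}$ be the largest degree in $t$ of $G_j(\xi+t\nu(x))$ for
$x\in\Gamma_i$ and $\xi\in\RR^d$. Likewise, let $\wt k_{j,i}$ be the largest degree
of $F_i(x+t\nu(\xi))$ for $\xi\in\wt\Gamma_j$ and $x\in\RR^d$.

\begin{proposition}\label{prop:comp}
The systems \eqref{eq:3.2} and \eqref{eq:3.4} imply
\begin{align*}
 \la\nabla_\xi m_j,\nu\ra&=\tfrac12k_{i,j}\la\nabla_\xi\ell_i,\nu\ra\quad\hbox{on }\Gamma_i,\\
 \la\nabla_x\ell_i,\nu\ra&=\tfrac12\wt k_{j,i}\la\nabla_xm_j,\nu\ra\quad\hbox{on }\wt\Gamma_j .
\end{align*}
\end{proposition}

\begin{proof}
Let $\delta g=\{g,F_i\}=\la\nabla F_i,\nabla_\xi g\ra$. Both $\delta$ and
$\{H,\cdot\}$ act on the integral domain $\RR[x,\xi]/(F_i)$. In this ring, the
Jacobi identity and \eqref{eq:3.2} give
$$
 \{H,\delta g\}=\delta\{H,g\}-\ell_i\,\delta g .
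$$
Since $\delta^2\ell_i=\delta^2m_j=0$, induction from \eqref{eq:3.4} yields
$$
 \{H,\delta^{k+1}G_j\}=\big(m_j-(k+1)\ell_i\big)\delta^{k+1}G_j
   +(k+1)\big(\delta m_j-\tfrac k2\,\delta\ell_i\big)\delta^kG_j .
$$
For $k=k_{i,j}$ we have $\delta^{k+1}G_j=0$ and $\delta^kG_j\ne0$. Hence
$\delta m_j=\frac k2\delta\ell_i$, which is the first equation. The second follows
by interchanging $x$ and $\xi$.
\end{proof}

\begin{theorem}\label{thm:key}
The boundary polynomials of a prolate pair have the following properties.
\begin{enumerate}
\item $\sum_jk_{i,j}=2$ for every $i$, and $\sum_i\wt k_{j,i}=2$ for every $j$. In
particular, for every normal vector $n$ of $\Omega$ and $w$ of $\Sigma$,
\begin{equation}\label{eq:3.5}
 \partial_n^3G\equiv0\quad\hbox{and}\quad\partial_w^3F\equiv0 .
\end{equation}
\item Each of the sets $\{F\ne0\}$ and $\{G\ne0\}$ has exactly one bounded
component, which is a dense subset of $\Omega$ and $\Sigma$, respectively. Each set
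contains exactly one critical point of its polynomial. This point, called the
center, is a nondegenerate local maximum of the absolute value.
\end{enumerate}
\end{theorem}

\begin{proof}
Define the constants $\tau_i=\dv_x\nabla_\xi\ell_i$ and
$\wt\tau_j=\dv_x\nabla_\xi m_j$. They also equal $\dv_\xi\nabla_x\ell_i$ and
$\dv_\xi\nabla_xm_j$. By \eqref{eq:3.3} and \eqref{eq:2.4}, $X_i$ is tangent to
$\Gamma_k$ for $k\ne i$, so that
$$
 |\Omega|\,\tau_i=\int_{\Gamma_i}\la X_i,\nu\ra\,d\sigma .
$$
The integrand is nonnegative, because
$\la X_i,\nabla F_i\ra=-2\la A\nabla F_i,\nabla F_i\ra/F_i\le0$ in $\Omega$. If it
vanished identically, \eqref{eq:3.1} would give
$\la A\nabla F_i,\nabla F_i\ra\equiv0$. Hence $\tau_i>0$. In the same way
$|\Sigma|\,\wt\tau_j=\int_{\wt\Gamma_j}\la\nabla_xm_j,\nu\ra\,d\sigma$. Integrating
the equations of Proposition \ref{prop:comp} over the two boundaries now gives
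$$
 \wt\tau_j=\frac12\sum_ik_{i,j}\tau_i,\qquad
 \tau_i=\frac12\sum_j\wt k_{j,i}\wt\tau_j .
$$
The normals of a region span $\RR^d$. So for each $j$ some $k_{i,j}$ is positive,
and $\wt\tau_j>0$. A line through a point of a region meets its boundary at least
twice, so $\sum_jk_{i,j}\ge2$ and $\sum_i\wt k_{j,i}\ge2$. Summing the displayed
equations, we get $\sum\wt\tau_j\ge\sum\tau_i\ge\sum\wt\tau_j$. Equality must hold
throughout, which proves (1).

Let $h=m-\ell$. By (1) and Proposition \ref{prop:comp}, $\nabla_\xi h$ is tangent to
$\partial\Omega$ and $\nabla_xh$ is tangent to $\partial\Sigma$. Hence
$\{h,F\}=\{h,G\}=0$ by \eqref{eq:3.1}, and
$$
 \{hH,F^2G^2\}=2h^2F^2G^2 .
$$
The Hamiltonian vector field of $F^2G^2$ is divergence free and vanishes on the
boundary of $\Omega\times\Sigma$. So the left side has integral zero over this set,
and $h=0$. Consequently,
\begin{equation}\label{eq:3.6}
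 2\wt A\nabla G=-G\,\nabla_x\ell .
\end{equation}
The linear part of $\nabla_x\ell$ is the invertible matrix $J^T$. So $G$ has at
most one critical point $\xi_0$ in $\{G\ne0\}$, and this set has at most one
bounded component. That component must be $\Sigma\setminus\{G=0\}$. Finally,
$2\wt A(\xi_0)\nabla^2G(\xi_0)=-G(\xi_0)J^T$ shows that $\wt A(\xi_0)$ and
$\nabla^2G(\xi_0)$ are invertible. With Proposition \ref{prop:center}, this
proves (2).
\end{proof}

\section{Regions with a commuting operator}

\subsection{Preliminaries}

The classification now takes two steps.

\medskip\noindent
{\bf Step 1}. Find the polynomials $F$ and $G$ that have the properties in
Theorem \ref{thm:key}. These properties are symmetric in the two regions.

\medskip\noindent
{\bf Step 2}. Exhibit an admissible symbol.

\medskip
For Step 1 we place both centers at the origin, with $F(0)=G(0)=1$, and extend
$\la\cdot,\cdot\ra$ bilinearly to $\CC^d$. Since $F_i$ is not homogeneous, it does
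not divide $\la x,\nabla F\ra$. So
$$
 n(x)=\nabla F(x)/\la x,\nabla F(x)\ra
$$
is defined at generic points of $Z_i$. Let $N_i$ be the Zariski closure of
$n(Z_i)$, let $\CN_i$ be that of $\CC N_i$, and put $\CN=\bigcup\CN_i$. The real
normal vectors of $\Omega$ are Zariski dense in this cone. Define $\wt\CN_j$ and
$\wt\CN$ from $G$ in the same way. Then \eqref{eq:3.5} holds for all $n\in\CN$ and
$w\in\wt\CN$.

We need the biduality theorem \cite{FP} in the following form. For generic
$x\in Z_i$ and $e=n(x)$,
\begin{equation}\label{eq:4.1}
 x\in\{y:\la y,e\ra=1,\ y\perp T_eN_i\}\subset Z_i .
\end{equation}
Thus $N_i$ determines $Z_i$. Moreover $e\notin T_eN_i$, so that
$\dim\CN_i=\dim N_i+1$.

The symbols needed in Step 2 are the following.

\medskip\noindent
{\bf Ellipsoids} (compare \cite{FL}). For $\Omega=\{\la Sx,x\ra<1\}$ and
$\Sigma=\{\la R\xi,\xi\ra<1\}$, take
$$
 H=\la S^{-1}\xi,\xi\ra+\la R^{-1}x,x\ra-\la x,\xi\ra^2 .
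$$
Here $A=S^{-1}-xx^T$ is positive in $\Omega$ and annihilates $Sx$ on
$\partial\Omega$. The same holds for $\wt A$ and $\Sigma$.

\medskip\noindent
{\bf Simplices}. In $\RR^r$, let
\begin{equation}\label{eq:4.2}
 \Omega=\{x_i>0,\ x_1+\dots+x_r<1\},\qquad \Sigma=\{0<\xi_1<\dots<\xi_r<c\}.
\end{equation}
With $x_0=1-x_1-\dots-x_r$, $\xi_0=0$ and $\theta(t)=t(t-c)$, take
$$
 H=\sum_{0\le i<j\le r}x_ix_j\,\theta(\xi_j-\xi_i).
$$
Clearly $A>0$ in $\Omega$. On the facet $x_i=0$, only differences of the $\xi_j$
with $j\ne i$ occur in $H$. On the facet $\xi_i=\xi_{i+1}$, the variables $x_i$ and
$x_{i+1}$ occur only through their sum. The same is true of $x_0$ and $x_r$ on
$\xi_r=c$, because $\theta(c-t)=\theta(t)$. These statements are \eqref{eq:2.4}.

\medskip\noindent
{\bf Double cones}. In $\RR^3$, let $\rho=(x_1^2+x_2^2)^{1/2}$,
$\Lambda(x)=x_3^2-\rho^2$, and
\begin{equation}\label{eq:4.3}
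 \Omega=\{\rho+|x_3|<1\},\qquad\Sigma=g\Omega ,
\end{equation}
where $g$ is a nonzero multiple of an isometry of $\Lambda$. Take
$$
 H=|\xi|^2+|g^Tx|^2-2\la x,\xi\ra^2+\Lambda(x)\Lambda(\xi).
$$
The matrix $A(x)$ has the eigenvectors $(x_1,x_2,\pm\rho)$ with eigenvalues
$1-(\rho\pm x_3)^2$, and its third eigenvalue is $1-\Lambda(x)$. This gives the
conditions on $\Omega$. Those on $\Sigma$ follow from
$H(g^{-T}y,g\eta)=|g\eta|^2+\la A(\eta)y,y\ra$.

\medskip\noindent
{\bf Isoparametric cubes}. A connected submanifold $M\subset\RR^d$ is
\emph{isoparametric} if its normal bundle is flat and its principal curvatures
along parallel normal fields are constant. Let $M$ be compact, of codimension
$r$, and contained in a sphere about the origin. A single point is allowed. We use
the following results of Terng \cite{Te}; see also \cite[Chapter 6]{PT}.

The normal bundle has a global parallel orthonormal frame $e_1,\dots,e_r$, and every
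point of $\RR^d$ has the form $\sum t_ke_k(z)$ with $z\in M$. The tangent bundle is
an orthogonal sum of subbundles, on each of which
\begin{equation}\label{eq:4.4}
 de_k(w)=\kappa_kw,\qquad 1\le k\le r,
\end{equation}
for a constant vector $\kappa\ne0$. The reflections in the hyperplanes
$\kappa^\perp\subset\RR^r$ generate a finite group $W$. For every $W$-invariant
polynomial $u$, there is a polynomial on $\RR^d$ whose value at $\sum t_ke_k(z)$ is
$u(t)$. These results are usually stated for $M$ not contained in a hyperplane. The
general case follows by splitting off the constant normal fields.

\begin{definition}
Suppose that each $\kappa^\perp$ is one of the hyperplanes $t_j=0$ or $t_j=\pm t_k$,
so that $W$ consists of signed permutations. Then the set
$$
 \Big\{\sum_{k=1}^rt_ke_k(z):\ z\in M,\ |t_1|<1,\dots,|t_r|<1\Big\}
$$
is called an isoparametric cube.
\end{definition}

\begin{proposition}\label{prop:cube}
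An isoparametric cube $\Omega$ is a convex region. Let $q$ be the quartic form with
$q(\sum t_ke_k)=\sum t_k^4$. For $\Sigma=c\,\Omega$, the operator \eqref{eq:1.4} is
elliptic in $\Omega$ and commutes with $T$.
\end{proposition}

\begin{proof}
Put $Q(x)=\frac1{12}\nabla^2q(x)$. Since $q$ is a quartic form,
$\la Q(x)\xi,\xi\ra=\la Q(\xi)x,x\ra$. At $x=\sum t_ke_k(z)$ we have
$\nabla q=4\sum t_k^3e_k(z)$. This follows from \eqref{eq:4.4} when $t$ lies on no
$\kappa^\perp$, and by continuity in general. Differentiating once more shows that
$Q(x)e_k=t_k^2e_k$, and that on the subbundle \eqref{eq:4.4} the matrix $Q(x)$ is the
scalar
$$
 \frac{\sum\kappa_kt_k^3}{3\sum\kappa_kt_k}
 =\frac{t_j^2}3\quad\hbox{or}\quad\frac{t_j^2\pm t_jt_k+t_k^2}3 .
$$
Hence $Q(x)\ge0$, and its largest eigenvalue is $\max t_k^2$. Therefore
$\Omega=\{x:Q(x)<I\}$. This set is open, and it is the intersection of the convex
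sets $\{x:\la Q(\xi)x,x\ra<1\}$, $|\xi|=1$.

Let $H=|\xi|^2+c^2|x|^2-\la Q(x)\xi,\xi\ra$, so that $A=I-Q$ and
$\wt A(\xi)=c^2A(\xi/c)$. At a boundary point $x$, some $t_k=\pm1$, and $A(x)e_k=0$.
The function $y\mapsto\la Q(e_k)y,y\ra$ is less than $1$ in $\Omega$ and equals $1$
at $x$, where its gradient is $2t_ke_k$. So $\nu(x)=t_ke_k$ wherever $\nu$ exists.
Thus $H$ is admissible.
\end{proof}

\subsection{The prolate pairs}

We treat three cases.

\medskip\noindent
{\bf Case 1: centrally symmetric regions}.

\begin{theorem}\label{thm:sym}
For a region $\Omega\subset\RR^d$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\Omega=-\Omega$, and $(\Omega,\Sigma)$ is prolate for some region
$\Sigma=-\Sigma$.
\item[(b)] For some linear image $\Sigma$ of $\Omega$, the pair $(\Omega,\Sigma)$ is
prolate with an operator $\CD$ that has real coefficients.
\item[(c)] $\Omega$ is a linear image of an isoparametric cube.
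\end{enumerate}
Furthermore, every pair in {\rm(a)} is equivalent to a pair $(\Omega_0,P\Omega_0)$,
where $\Omega_0$ is an isoparametric cube and $P$ is a positive definite matrix that
preserves its cone $\CN$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:cube}, (c) implies (b). Assume (b) and take $B=0$. Then
$\wt A$ is even and $\nabla_x\ell=J^T\xi$, so $\xi_0=0$. Since $\wt A(0)$ is
invertible, \eqref{eq:3.6} shows that $\nabla G/G$ is odd near the origin. Hence $G$
is even and $\Sigma=-\Sigma$, which gives (a).

Assume (a). By uniqueness, the centers are at the origin and $F$ and $G$ are even.
After a linear equivalence,
$$
 F=1-|x|^2+O(|x|^4),\qquad G=1-\la R\xi,\xi\ra+O(|\xi|^4),\qquad R>0 .
$$
Put $Z=\bigcup Z_i$ and $E=\{e\in\CN:\la e,e\ra=1\}$. We divide the rest of the
proof into five parts.

\smallskip
(i) \emph{The two cones coincide.} Let $w\in\wt\CN$. By \eqref{eq:3.5}, $F(tw)$ and
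$\nabla F(tw)$ have degree at most $2$ in $t$, so that
\begin{equation}\label{eq:4.5}
 F(tw)=1-t^2\la w,w\ra,\qquad\nabla F(tw)=-2tw .
\end{equation}
If $\la w,w\ra=1$, then $w$ is a nonsingular point of $Z$ and $n(w)=w$. Multiples of
such vectors are dense in $\wt\CN$, so $\wt\CN\subset\CN$. In the same way
$R\,\CN\subset\wt\CN$. The chain $\CN\supset R\,\CN\supset R^2\CN\supset\cdots$ of
algebraic sets is eventually constant, and $R$ is invertible. Hence
$\CN=\wt\CN=R\,\CN$.

\smallskip
(ii) \emph{The $N_i$ are the components of $E$.} Let $E_0$ be an irreducible component
of $E$. By \eqref{eq:4.5}, it lies in some $Z_i$, and then $E_0\subset N_i$. The
closure of $\CC E_0$ is a component of $\CN$ contained in $\CN_i$, so it equals
$\CN_i$. Comparing dimensions gives $E_0=N_i$.

Let $F^0$ be the product of the factors $F_i$ that arise in this way. For every
$e\in E$, the polynomial $F^0(te)$ vanishes at $t=\pm1$ but not at $t=0$. By
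\eqref{eq:3.5}, $F/F^0$ is then constant in the direction $e$. Since $E$ spans
$\CC^d$, we get $F=F^0$.

\smallskip
(iii) \emph{Singular values.} Let $x$ be a generic point of $Z_i$, and put $e=n(x)$
and $y=x-e$. By (ii), $\la e,e\ra=1$ and $e\perp T_eN_i$. So \eqref{eq:4.1} shows that
the line $e+\CC y$ lies in $Z$. Since $F$ is even, so does $-e+\CC y$. As $F$ has
degree at most $2$ in the direction $e$, it follows that
\begin{equation}\label{eq:4.6}
 F(te+uy)=(1-t^2)F(uy).
\end{equation}

Let $\deg F=2r$. For generic $x\in\RR^d$ we can write
\begin{equation}\label{eq:4.7}
 F(tx)=\prod_{k=1}^r\big(1-t^2s_k(x)^2\big),
\end{equation}
where the $2r$ numbers $\pm s_k$ are distinct, the $s_k$ are holomorphic near $x$, and
the $x/s_k$ are generic points of $Z$. Differentiating $F(x/s_k)=0$ gives
$$
 e_k:=\nabla s_k(x)=n(x/s_k)\in E .
$$
Applying \eqref{eq:4.6} at $x/s_k$, we obtain
\begin{equation}\label{eq:4.8}
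 F\big(t(x+ue_k)\big)=\big(1-t^2(s_k+u)^2\big)\prod_{j\ne k}(1-t^2s_j^2).
\end{equation}
Thus $s_j(x+ue_k)=s_j(x)+u\delta_{j,k}$ for small $u$, and so
$\la e_j,e_k\ra=\delta_{j,k}$. Since $F$ is real, $\bar s_k=\pm s_j$ for some $j$, and
then $\bar e_k=\pm e_j$ with the same sign. As $\la e_k,\bar e_k\ra>0$, both $s_k$ and
$e_k$ are real.

By continuity, \eqref{eq:4.7} holds for every $x\in\RR^d$ with
$s_1\ge\dots\ge s_r\ge0$. Let $U$ be the dense open set where all these inequalities
are strict. On $U$ the $s_k$ are analytic, their gradients $e_k\in E$ are orthonormal,
and \eqref{eq:4.8} holds. The coefficient of $t^2$ in \eqref{eq:4.7} gives
$\sum s_k^2=|x|^2$, so that $x=\sum s_ke_k$.

\smallskip
(iv) \emph{The level sets are isoparametric.} We first show that
\begin{equation}\label{eq:4.9}
 (\nabla^2s_j)\,e_k=0\quad\hbox{on $U$}.
\end{equation}
For $j=k$ this follows from $|\nabla s_k|=1$. For $j\ne k$ we use the formula
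$$
 \nabla F(x/s_j)=-2e_j\prod_{i\ne j}(1-s_i^2/s_j^2),
$$
which comes from \eqref{eq:4.7}. Replace $x$ by $x+ue_k$. By \eqref{eq:3.5}, the
function
$$
 V(u)=\big(s_j^2-(s_k+u)^2\big)\,e_j(x+ue_k)
$$
agrees for small $u$ with a real vector polynomial of degree at most $2$. Its squared
length is $(s_j^2-(s_k+u)^2)^2$, so this polynomial vanishes at $u=-s_k\pm s_j$. Hence
$e_j(x+ue_k)$ is constant, which proves \eqref{eq:4.9}.

By \eqref{eq:4.9}, the frame is constant near $x$ on the space that it spans. So
\begin{equation}\label{eq:4.10}
 F\Big(\sum t_ke_k(x)\Big)=\prod(1-t_k^2),\qquad x\in U,
\end{equation}
first for $t$ near $s(x)$ and then for all $t\in\RR^r$.

Fix $a_1>\dots>a_r>0$, and let $M$ be a component of $\{x:s(x)=a\}$. It is a compact
submanifold of a sphere about the origin. By \eqref{eq:4.9}, the $e_k$ form a parallel
normal frame. The shape operators therefore commute, by the Ricci equation, and each
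tangent space has a basis of vectors that satisfy \eqref{eq:4.4}. Since
$z=\sum a_ke_k(z)$ on $M$, each $\kappa$ satisfies $\la a,\kappa\ra=1$.

Suppose that the $|t_k|$ are distinct and nonzero, and let $\Phi(z)=\sum t_ke_k(z)$. By
\eqref{eq:4.10}, $\Phi(z)\in U$ and $s_{\pi(k)}(\Phi(z))=|t_k|$, where the permutation
$\pi$ depends only on $t$. The function $s_{\pi(k)}$ has a unit gradient, and its
derivative in the direction $\operatorname{sgn}(t_k)e_k(z)$ is $1$. Hence
$e_{\pi(k)}(\Phi(z))=\operatorname{sgn}(t_k)e_k(z)$. So $\Phi:M\to U$ has a smooth left
inverse, and $d\Phi(w)=\la t,\kappa\ra w$ cannot vanish.

Consequently $\kappa^\perp$ is one of the hyperplanes $t_j=0$ or $t_j=\pm t_k$. Together
with $\la a,\kappa\ra=1$, this leaves finitely many possibilities for $\kappa$. By
continuity, the principal curvatures are constant. Thus $M$ is isoparametric, and by
\eqref{eq:4.10} its cube is $\{s_1<1\}$. This convex set is a bounded component of
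$\{F\ne0\}$, so it is $\Omega$.

\smallskip
(v) \emph{The second region.} If a polynomial $p$ vanishes on $\CN$ and $e\in\CN$, then
$p(R^te)$ is a combination of real exponentials in $t$ that vanishes at the integers.
So it vanishes identically, and $R^t\CN=\CN$ for all real $t$. The boundary polynomial
of $R^{1/2}\Sigma$ is $1-|\xi|^2+\cdots$, and its cone is $R^{-1/2}\wt\CN=\CN$. Apply
(ii) with the roles of the regions interchanged. Since $N_i$ determines $Z_i$, this
polynomial is $F$. Hence $\Sigma=R^{-1/2}\Omega$.
\end{proof}

The known classification of isoparametric submanifolds makes the theorem explicit. Join
$j$ and $k$ whenever one of $t_j=\pm t_k$ is a hyperplane $\kappa^\perp$. Since $M$ splits
along with $W$ \cite{Te}, a cube is a product of cubes for which this graph is connected.
For such a factor, after changing the signs of some $e_k$, the group $W$ is of type
$A_{r-1}$, $D_r$ or $B_r$. The possibilities are as follows.

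\medskip\noindent
{\bf Balls}: $r=1$.

\medskip\noindent
{\bf Double cones}: $r=2$ and $W=A_1$ or $D_2$. The cube is
$\{(y,z)\in\RR^{d_1}\times\RR^{d_2}:|y|+|z|<\sqrt2\}$.

\medskip\noindent
{\bf Four principal curvatures}: $r=2$ and $W=B_2$. Here $M$ is any isoparametric
hypersurface of a sphere with four principal curvatures; their classification was
completed in \cite{Chi}. For example, a symmetric Clifford system $P_0,\dots,P_m$ as in
\cite{FKM} gives
$$
 \Omega=\Big\{|x|^2+\Big(\sum\la P_ix,x\ra^2\Big)^{1/2}<2\Big\},\qquad
 q=\frac12\Big(|x|^4+\sum\la P_ix,x\ra^2\Big).
$$
Infinitely many of these hypersurfaces are not homogeneous.

\medskip\noindent
{\bf Symmetric spaces}: $r\ge3$. By the theorems of Cartan \cite{Ca} for $A_2$ and of
Thorbergsson \cite{Th} for the other groups, $M$ is, within its affine span, a principal
orbit of the isotropy representation of an irreducible symmetric space with Weyl group
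$W$. Type $A_{r-1}$ gives the Hermitian $r\times r$ matrices with spectrum in $(-1,1)$,
over $\RR$, $\CC$, $\mathbb H$ or, when $r=3$, the octonions. Types $B_r$ and $D_r$
include the unit balls of the operator norm on rectangular matrices.

\medskip\noindent
{\bf Case 2: polytopes}. No symmetry is assumed from here on.

\begin{theorem}\label{thm:poly}
Suppose that $\partial\Omega$ or $\partial\Sigma$ lies in finitely many hyperplanes. Then
$(\Omega,\Sigma)$ is prolate if and only if it is equivalent to a Cartesian product of
pairs of the form \eqref{eq:4.2}.
\end{theorem}

\begin{proof}
Only the necessity remains. We may assume that the $F_i$ are linear, so that $\Omega$ is
a convex polytope. Let $n_i$ be the outer normals of its facets, with lengths equal to
their areas. They span $\RR^d$, and $\sum n_i=0$. Let $w\ne0$ be a normal of $\Sigma$. By
\eqref{eq:3.5}, at most two of the numbers $\la n_i,w\ra$ are nonzero. Hence exactly two
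are, and they are opposite. This leaves finitely many directions for $w$, so $\Sigma$ is
also a convex polytope. Define its normals $w_j$ in the same way.

Every row and every column of the matrix $(\la n_i,w_j\ra)$ has exactly two nonzero
entries, which are opposite. The matrix therefore splits into cyclic blocks. In a block
of size $r+1$, with indices taken modulo $r+1$, the nonzero entries can be written as
$$
 \la n_{j+1},w_j\ra=-\la n_j,w_j\ra=b>0 .
$$
Both families of normals span $\RR^d$. So the blocks give dual direct sum decompositions
of $\RR^d$, and the pair is a product. A block has rank $r$, and in it
$n_0=-n_1-\dots-n_r$. Use the dual coordinates given by $x_i=-\la x,n_i\ra$ and
$\xi=-\sum_{i=1}^r\xi_in_i$. Then $\la x,n_0\ra=\sum x_i$ and
$\la\xi,w_j\ra=b(\xi_j-\xi_{j+1})$, where $\xi_0=\xi_{r+1}=0$. After translations and a
dilation, this is \eqref{eq:4.2}.
\end{proof}

\medskip\noindent
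{\bf Case 3: three variables}.

\begin{theorem}\label{thm:three}
Up to equivalence, the prolate pairs in $\RR^3$ are exactly the following:
\begin{enumerate}
\item two ellipsoids;
\item two cylinders $E_1\times I_1$ and $E_2\times I_2$, where the $E_k$ are ellipses and
the $I_k$ are intervals;
\item the double cones \eqref{eq:4.3};
\item the parallelepipeds, triangular prisms and tetrahedra of Theorem \ref{thm:poly}.
\end{enumerate}
\end{theorem}

\begin{proof}
All these pairs have admissible symbols. Conversely, if some $\CN_i$ is $\CC^3$, then $G$
is quadratic by \eqref{eq:3.5}, and $\Sigma$ is an ellipsoid. Then $\wt\CN=\CC^3$, so
$\Omega$ is an ellipsoid too. By symmetry and Theorem \ref{thm:poly}, we may now assume
that $F$ and $G$ both have nonlinear factors, and that the cone of every such factor has
dimension $2$.

\smallskip
(i) \emph{One of these cones is a plane.} Say $F_1=F_1(x_1,x_2)$ is nonlinear. Then $G$ has
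degree at most $2$ in $(\xi_1,\xi_2)$, and its zeros in the plane $\xi_3=0$ form an ellipse.
So one factor $G_1$ has degree $2$ in $(\xi_1,\xi_2)$, and the others depend on $\xi_3$
alone. The normals of $\{G_1=0\}$ project onto all directions of the $(x_1,x_2)$-plane.
Hence $\wt k_{1,1}=\deg F_1$.

By Theorem \ref{thm:key}, $F_1$ is quadratic and the other $F_i$ are constant along
$\wt\CN_1$. There is at least one other $F_i$, since $\Omega$ is bounded. So $\wt\CN_1$ is
a plane, and after a shear $x_3\mapsto x_3+a_1x_1+a_2x_2$ it is $x_3=0$. Now $G_1$ is
independent of $\xi_3$, and the other $F_i$ depend on $x_3$ alone. This gives (2).

\smallskip
(ii) \emph{None of these cones is a plane.} Let $F_1$ and $G_1$ be nonlinear, and let
$\gamma$ be the irreducible form that defines $\CN_1$, so that $\deg\gamma\ge2$. Since
$\CN_1$ spans $\CC^3$, all $k_{1,j}$ are positive. Thus $G$ has at most two factors. If
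$r_j=\deg G_j$, the projective surface $G_j=0$ has multiplicity at least $r_j-k_{1,j}$ along
the curve $\gamma=0$ at infinity. So $\gamma^{r_j-k_{1,j}}$ divides the leading form of
$G_j$, and $r_j\le2k_{1,j}$.

Suppose that $G$ is irreducible, so that $\deg G\le4$. A surface whose dual is a curve is
either a cone or the tangent surface of a nonplanar curve, along which it is singular
\cite{FP}. In the first case the vertex is real, possibly at infinity, and $\{G\ne0\}$ has
no bounded component. In the second case a generic plane section is an irreducible curve
with at least three singular points. So $\deg G=4$, and the curve $\gamma=0$ contributes at
least two more singular points. But an irreducible quartic curve has at most three. Hence
$G$ has two factors, and so does $F$.

Now $k_{1,j}=1$, so a nonlinear $G_j$ is a quadric whose leading form is a multiple of
$\gamma$. As $\gamma$ is irreducible and has real zeros, we may assume that
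$\gamma=\Lambda$. Since $\dim\wt\CN_j=2$, this quadric is a multiple of $\Lambda(\xi-a)$ for
some $a$. Then $\wt\CN_j=\{\Lambda=0\}$, so the nonlinear factors of $F$ have the same form.

Suppose that $G_2$ is linear, with normal $w$. On the plane $w^\perp$, $G$ is a multiple of
$\Lambda(\xi-a)$ and has a nondegenerate extremum. So $\Lambda$ is negative definite on
$w^\perp$, that is, $\Lambda(w)>0$. Then $F_1$ has degree $2$ along $w$, and $F_2$ is
constant along $w$. So $F_2$ is linear, with a normal $n\in w^\perp$. The same argument
applied to $F$ gives $\Lambda(n)>0$, a contradiction.

Hence, after a translation, $G$ is a multiple of $\Lambda(\xi-a)\Lambda(\xi+a)$. It is even,
so its center is the origin. On the plane that is $\Lambda$-orthogonal to $a$, it is a
multiple of $(\Lambda(a)+\Lambda(\xi))^2$. So $\Lambda$ is definite there, and
$\Lambda(a)>0$. Thus $\Sigma$ is the double cone with vertices $\pm a$. The same holds for
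$\Omega$, which gives (3).
\end{proof}

\subsection{Final remarks}

Some hypothesis of ellipticity is needed. Any two regions that are invariant under all
rotations admit the angular Laplacian as a commuting operator.

When $c=0$, the operator \eqref{eq:1.4} is the operator $\CL$ of Section 3. So every
isoparametric cube carries orthogonal polynomials that solve a second order equation. They
play the part that the Legendre polynomials play for \eqref{eq:1.1}.

Two questions are left open, both for $d\ge4$. First, Theorem \ref{thm:sym} determines the
symmetric regions, but it does not fully determine their relative position. We have shown
that $P$ must preserve $\CN$ and that every scalar $P$ occurs. We have not shown that every
positive definite $P$ preserving $\CN$ occurs. Second, we have not classified the pairs that
consist neither of two centrally symmetric regions nor of two polytopes. Theorem
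\ref{thm:key} holds for them as well.

\begin{thebibliography}{99}

\bibitem{BOZ} D. Bakry, S. Orevkov and M. Zani,
Orthogonal polynomials and diffusion operators,
\emph{Ann. Fac. Sci. Toulouse Math.} (6) {\bf 30} (2021), 985--1073.

\bibitem{BD} O. Brander and B. DeFacio,
A generalisation of Slepian's solution for the singular value decomposition of filtered
Fourier transforms, \emph{Inverse Problems} {\bf 2} (1986), L9--L14.

\bibitem{Ca} \'E. Cartan,
Sur des familles remarquables d'hypersurfaces isoparam\'etriques dans les espaces
sph\'eriques, \emph{Math. Z.} {\bf 45} (1939), 335--367.

\bibitem{CY} W. R. Casper and M. Yakimov,
Integral operators, bispectrality and growth of Fourier algebras,
\emph{J. Reine Angew. Math.} {\bf 766} (2020), 151--194.

\bibitem{Chi} Q.-S. Chi,
Isoparametric hypersurfaces with four principal curvatures, IV,
\emph{J. Differential Geom.} {\bf 115} (2020), 225--301.

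\bibitem{FL} E. Faou and Y. Le H\'enaff,
A generalized spectral concentration problem and the varying masks algorithm,
arXiv:2410.01465.

\bibitem{FKM} D. Ferus, H. Karcher and H. F. M\"unzner,
Cliffordalgebren und neue isoparametrische Hyperfl\"achen,
\emph{Math. Z.} {\bf 177} (1981), 479--502.

\bibitem{FP} G. Fischer and J. Piontkowski,
\emph{Ruled Varieties}, Vieweg, Braunschweig, 2001.

\bibitem{Go} P. Goetgheluck,
Markov's inequality on locally Lipschitzian compact subsets of $\RR^N$ in $L^p$-spaces,
\emph{J. Approx. Theory} {\bf 49} (1987), 303--310.

\bibitem{GH} Y. Grabovsky and N. Hovsepyan,
On the commutation properties of finite convolution and differential operators I:
commutation, \emph{Results Math.} {\bf 76} (2021).

\bibitem{GLP} F. A. Gr\"unbaum, L. Longhi and M. Perlstadt,
Differential operators commuting with finite convolution integral operators: some
non-abelian examples, \emph{SIAM J. Appl. Math.} {\bf 42} (1982), 941--955.

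\bibitem{IX} P. Iliev and Y. Xu,
Discrete orthogonal polynomials and difference equations of several variables,
\emph{Adv. Math.} {\bf 212} (2007), 1--36.

\bibitem{PT} R. S. Palais and C.-L. Terng,
\emph{Critical Point Theory and Submanifold Geometry},
Lecture Notes in Math. 1353, Springer, Berlin, 1988.

\bibitem{SW} F. J. Simons and D. V. Wang,
Spatiospectral concentration in the Cartesian plane,
\emph{Int. J. Geomath.} {\bf 2} (2011), 1--36.

\bibitem{S64} D. Slepian,
Prolate spheroidal wave functions, Fourier analysis and uncertainty, IV,
\emph{Bell System Tech. J.} {\bf 43} (1964), 3009--3057.

\bibitem{S83} D. Slepian,
Some comments on Fourier analysis, uncertainty and modeling,
\emph{SIAM Rev.} {\bf 25} (1983), 379--393.

\bibitem{SP} D. Slepian and H. O. Pollak,
Prolate spheroidal wave functions, Fourier analysis and uncertainty, I,
\emph{Bell System Tech. J.} {\bf 40} (1961), 43--63.

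\bibitem{Te} C.-L. Terng,
Isoparametric submanifolds and their Coxeter groups,
\emph{J. Differential Geom.} {\bf 21} (1985), 79--107.

\bibitem{Th} G. Thorbergsson,
Isoparametric foliations and their buildings,
\emph{Ann. of Math.} (2) {\bf 133} (1991), 429--446.

\bibitem{Xu} Y. Xu,
Second order difference equations and discrete orthogonal polynomials of two variables,
\emph{Int. Math. Res. Not.} (2005), no. 8, 449--475.

\end{thebibliography}

\end{document}
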